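\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern,fullpage,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A short proof of consistency and asymptotic normality of $M$-estimators for continuous-time locally stationary processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
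\maketitle

\begin{abstract}
We give a short, self-contained proof of Str\"oh's theorems on the consistency and asymptotic normality of localized $M$-estimators for continuous-time locally stationary processes. One averaging lemma with random weights yields the law of large numbers and, combined with a telescoping identity for the characteristic function, the Gaussian limit. No central limit theorem is quoted, and one argument serves both sampling schemes.\\
Several of the original hypotheses turn out to be unnecessary, and asymptotic normality extends from the rectangular kernel to every localizing kernel. An example shows that the ergodicity hypothesis has to be read as ergodicity along the sampling grid.
\end{abstract}

\section{Introduction}

A locally stationary process is close, on each short time window, to a stationary one. Its time-varying parameters can therefore be estimated by minimizing a kernel-weighted contrast over such a window. In discrete time this approach was developed in \cite{DRW2019} and \cite{BDW2020}. Str\"oh \cite{S2021} carried it over to continuous time, for contrasts of infinite memory and under $\theta$-weak dependence. The main results of that paper, \cite[Theorems 3.3 and 3.5]{S2021}, state that the estimator is consistent and asymptotically normal.

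Most of the work behind these results is done outside \cite{S2021}. The proofs call on three limit theorems of Stelzer and Str\"oh \cite[Theorems 3.5--3.7]{SS2021}: a law of large numbers for each of two sampling schemes, and a central limit theorem. The last of these rests on the conditional central limit theorem for triangular arrays of Dedecker and Merlev\`ede \cite{DM2002} and on the covariance inequality of Dedecker and Doukhan \cite{DD2003}. We know of no other proof. The related limit theorems in \cite{DRW2019,GP2007,H2026,N2013} use different dependence conditions, and in \cite{BDW2020} the stationary score is a martingale difference sequence.

In this paper we prove both results from textbook facts alone. The central step is Lemma \ref{lem:avg}: a centered stationary sequence averages to zero against bounded, slowly varying weights, even if the weights are random and depend on the sequence. Taking the kernel as weights gives consistency. Taking as weights the complex exponentials of the partial sums of the score gives asymptotic normality, by way of the exact identity \eqref{eq:telescope}. The covariance inequality is replaced by a single truncation. We need no limit theory for triangular arrays or martingales, no decomposition into large and small blocks, and no moment bound for partial sums.

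The ingredients have classical origins. The correction term $R_j$ in \eqref{eq:R} is Gordin's \cite{G1969}. Adding it to a test function is the perturbed test function method \cite{K1984}, and compensated exponentials are familiar from the martingale central limit theorem \cite{B1971}. The closest earlier result is that of Dedecker and Rio \cite{DR2000}, who showed that $L^1$-convergence of the series $X_0R_0$ suffices for the central limit theorem. For a fixed grid and the rectangular kernel, our Proposition \ref{prop:clt} follows from \cite{DR2000} and \cite{DD2003}. The averaging over shifts in Lemma \ref{lem:avg} is van der Corput's device, and freezing a slowly varying factor is a usual step in Lindeberg-type proofs such as \cite{D1998}. The passage from limit theorems to the estimator is the standard one \cite{N1991,V1998}. Our contribution is to combine these ideas into a direct proof.

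Section \ref{sec2} describes the setting. Section \ref{sec3} states the two theorems and compares them with those of \cite{S2021}. Section \ref{sec4} contains the complete proofs.

\subsection{Notation}
We write $\norm{\cdot}$ for the Euclidean norm and the operator norm, $\norm{\cdot}_p$ for the norm of $L^p(\Omega,\F,P)$, and $A'$ for the transpose of $A$. Stationary means strictly stationary. Sums over $j$ run over $\Z$, and $i$ is the imaginary unit. The constants $c$ and $C$ do not depend on $N$ or $j$ and may change from line to line. Unspecified limits are taken as $N\to\infty$.

\section{Stationary approximations and $\theta$-weak dependence}
\label{sec2}

\subsection{Stationary approximations and sampling}
\label{sec2-1}
Fix $u>0$, $\Delta>0$ and $s\geq1$. The three assumptions of this subsection are in force throughout.

\begin{Assumption}\label{ass:LS}
The real-valued processes $Y_N=\{Y_N(t),t\in\R\}$, $N\in\N$, and the stationary process $\tilde Y_u$ satisfy, for all $N\in\N$ and $t\in\R$,
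\begin{equation}\label{eq:LS}
\norm{Y_N(t)}_s\leq C\qquad\text{and}\qquad\norm{Y_N(t)-\tilde Y_u(Nt)}_s\leq C\big(N^{-1}+|t-u|\big).\tag{LS}
\end{equation}
\end{Assumption}

In \cite[Definition 2.1]{S2021} one is given an $L^s$-bounded family of stationary processes with $\norm{\tilde Y_u(t)-\tilde Y_v(t)}_s\leq C|u-v|$ and $\norm{Y_N(t)-\tilde Y_t(Nt)}_s\leq C/N$. This implies \eqref{eq:LS} by the triangle inequality. (For $t\leq0$ only the first bound in \eqref{eq:LS} matters, since it implies the second. It is part of the setting of \cite{S2021}; see Section 7.6 there.)

\begin{Assumption}
The observation times are $\tau_j^N=u+j\delta_N$ for $|j|\leq m_N=\lfloor b_N/\delta_N\rfloor$, where $\delta_N\downarrow0$, $b_N\downarrow0$ and $\eps_N:=\delta_N/b_N\to0$. The rescaled spacing $h_N:=N\delta_N$ satisfies one of the conditions
\[
\textbf{(O1)}\quad h_N=\delta>0\text{ for all }N,\qquad\qquad\textbf{(O2)}\quad h_N\to\infty.
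\]
\end{Assumption}

In both cases $Nb_N=h_N/\eps_N\to\infty$. The contrast will be evaluated at the sequences
\[
Z_N(t)=\Big(Y_N\big(t+\tfrac{\Delta(1-k)}{N}\big)\Big)_{k\in\N_0}\qquad\text{and}\qquad\tilde Z(t)=\Big(\tilde Y_u\big(t+\Delta(1-k)\big)\Big)_{k\in\N_0}.
\]

\begin{Assumption}\label{ass:erg}
Under (O1), the stationary sequence $(\tilde Z(j\delta))_{j\in\Z}$ is ergodic.
\end{Assumption}

In \cite{S2021} the process $\tilde Y_u$ is simply called ergodic. Assumption \ref{ass:erg} is the form in which this is used there: through \cite[Lemma 3.4]{SS2021}, the ergodic theorem is applied to functions of the sampled sequence. If ergodicity is taken to mean only that the continuous-time shift flow is ergodic, both theorems are false; see Example \ref{ex:erg}. Assumption \ref{ass:erg} holds whenever $\tilde Y_u$ is mixing, and so for all the L\'evy-driven moving averages studied in \cite{S2021}.

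\subsection{$\theta$-weak dependence and regularity classes}

\begin{Definition}[\cite{DD2003}]\label{def:theta}
For an $\R^n$-valued process $X$ and $h\geq0$, let $\theta(h)$ be the least constant such that
\[
\big|Cov\big(F(X(t_1),\ldots,X(t_l)),G(X(t))\big)\big|\leq\norm{F}_\infty\,Lip(G)\,\theta(h)
\]
for all $l\in\N$, all $t_1,\ldots,t_l\leq t-h$, all bounded measurable $F$ and all bounded Lipschitz $G$. The process is \emph{$\theta$-weakly dependent} if $\theta(h)\to0$ as $h\to\infty$.
\end{Definition}

The function $\theta$ is non-increasing, and $\theta(0)\leq2E\norm{X(0)}$ if $X$ is stationary.

\begin{Definition}
A measurable $\varphi:\R^\infty\to\R$ belongs to $\cL$ if there are $p\geq1$, $q\in[1,s]$, a function $f:[0,\infty)\to[0,\infty)$ and numbers $\alpha_k\geq0$ with $\sum_kk\alpha_k<\infty$ such that
\begin{equation}\label{eq:classL}
\norm{\varphi(X)-\varphi(Y)}_p\leq f\Big(\sup_k\big(\norm{X_k}_q\vee\norm{Y_k}_q\big)\Big)\sum_{k=0}^\infty\alpha_k\norm{X_k-Y_k}_q
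\end{equation}
for all $L^q$-bounded sequences $X=(X_k)_{k\in\N_0}$ and $Y=(Y_k)_{k\in\N_0}$.
\end{Definition}

Thus $\cL$ is the union of the classes $\cL^{p,q}_\infty(\alpha)$ that occur in the theorems of \cite{S2021}.

\begin{Definition}
A function $\Psi(x,\vartheta)$ is \emph{Lipschitz in the parameter} on a set $B\subset\R^d$ if there are $q\in[1,s]$ and a summable sequence $\beta_k\geq0$ such that, for all $x\in\R^\infty$ and all distinct $\vartheta_1,\vartheta_2\in B$,
\begin{equation}\label{eq:Lambda}
|\Psi(x,\vartheta_1)-\Psi(x,\vartheta_2)|\leq\Lambda(x)\norm{\vartheta_1-\vartheta_2},\qquad\Lambda(x)=C\Big(1+\sum_{k=0}^\infty\beta_k|x_k|^q\Big).
\end{equation}
\end{Definition}

\section{$M$-estimation based on stationary approximations}
\label{sec3}

Let $K$ be a \emph{localizing kernel}, that is, a function of bounded variation that vanishes outside $[-1,1]$ and has integral $1$. Put $K_j=K(j\eps_N)=K((\tau_j^N-u)/b_N)$ and $\kappa=\int K(x)^2dx$. The $K_j$ are bounded and vanish for $|j|>m_N$. Since $K$ has bounded variation,
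\begin{equation}\label{eq:kernel}
\sum_j|K_{j+1}-K_j|\leq C,\qquad\eps_N\sum_jK_j\to1,\qquad\eps_N\sum_jK_j^2\to\kappa.
\end{equation}

Let $\Theta\subset\R^d$ be compact and let $\Phi:\R^\infty\times\Theta\to\R$ be a contrast function. Define
\[
M_N(\vartheta)=\eps_N\sum_jK_j\,\Phi\big(Z_N(\tau_j^N),\vartheta\big)\qquad\text{and}\qquad M(\vartheta)=E\big[\Phi(\tilde Z(0),\vartheta)\big].
\]
The estimator $\hat\vartheta_N$ is any measurable minimizer of $M_N$ over $\Theta$.

\subsection{Consistency}
\label{sec3-1}

\begin{Theorem}\label{thm:cons}
Suppose that
\begin{enumerate}[label=(\alph*)]
\item $\Phi(\cdot,\vartheta)\in\cL$ for every $\vartheta\in\Theta$, and $\Phi$ is Lipschitz in the parameter on $\Theta$;
\item under (O2), the process $\Phi(\tilde Z(t),\vartheta)$ is $\theta$-weakly dependent for every $\vartheta\in\Theta$;
\item $M$ has a unique minimizer $\vartheta^*$ in $\Theta$.
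\end{enumerate}
Then $\hat\vartheta_N\to\vartheta^*$ in probability.
\end{Theorem}
\begin{proof}
See Section \ref{sec4-1}.
\end{proof}

\begin{Remark}
This contains \cite[Theorem 3.3]{S2021}. Our (a) is conditions (a) and (b) there, our (b) is the first half of (c), and our (c) is (e). We do not need the weak dependence of $\Lambda(\tilde Z(t))$ or the bound on $\Phi(0,\cdot)$.
\end{Remark}

\subsection{Asymptotic normality}
\label{sec3-2}

Write $S(t)=\nabla_\vartheta\Phi(\tilde Z(t),\vartheta^*)$ for the stationary score, and set
\begin{gather*}
V(u)=E\big[\nabla^2_\vartheta\Phi(\tilde Z(0),\vartheta^*)\big],\\
I(u)=\frac12E[S(0)S(0)']+
\begin{cases}
\frac12\sum_{k=1}^\infty E\big[S(0)S(k\delta)'+S(k\delta)S(0)'\big]&\text{under (O1)},\\
0&\text{under (O2)}.
\end{cases}
\end{gather*}

\begin{Theorem}\label{thm:norm}
Suppose, in addition to (a)--(c), that
\begin{enumerate}[label=(\alph*),start=4]
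\item $\sqrt{m_N}\,b_N\to0$;
\item on some open ball $B\subset\Theta$ centered at $\vartheta^*$, the Hessian $\nabla^2_\vartheta\Phi$ exists and its entries are Lipschitz in the parameter;
\item the entries of $\nabla_\vartheta\Phi(\cdot,\vartheta^*)$ and $\nabla_\vartheta^2\Phi(\cdot,\vartheta^*)$ belong to $\cL$, and $V(u)$ is positive definite;
\item for some $\gamma>0$, we have $S(0)\in L^{2+\gamma}$ and the coefficients of $S$ satisfy $\sum_{h=1}^\infty h^{1/\gamma}\theta(h)<\infty$;
\item under (O2), each entry of $\nabla^2_\vartheta\Phi(\tilde Z(t),\vartheta^*)$ is $\theta$-weakly dependent.
\end{enumerate}
Then the series in $I(u)$ converges, and
\[
\sqrt{\frac{b_N}{\delta_N}}\,\big(\hat\vartheta_N-\vartheta^*\big)\overset{d}{\longrightarrow}\mathcal N\big(0,\,2\kappa\,V(u)^{-1}I(u)V(u)^{-1}\big).
\]
\end{Theorem}
\begin{proof}
See Section \ref{sec4-2}.
\end{proof}

\begin{Remark}
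Each of (a)--(h) is among the hypotheses of \cite[Theorem 3.5]{S2021}. That theorem is the case $K=\frac12\ind_{[-1,1]}$, for which $2\kappa=1$. Under (O1), the matrix $I(u)$ is written there as $\frac12E[S(0)S(0)']+\sum_{k\geq1}E[S(0)S(k\delta)']$. Ours is its symmetric part. The two have the same quadratic form, and they are equal whenever the former is a covariance matrix.

We again need no dependence condition on the Lipschitz constants in \eqref{eq:Lambda}. Conditions (f) and (h) concern only the point $\vartheta^*$, and $I(u)$ may be singular.
\end{Remark}

The following example is not used in the proofs. It justifies our reading of the word ergodic.

\begin{Example}\label{ex:erg}
Let $U$ be uniform on $[0,1)$, and let $(\xi_n)_{n\in\Z}$ be independent fair signs, independent of $U$. With $\{\cdot\}$ denoting the fractional part, put
\[
\tilde Y_v(t)=\xi_{\lfloor t+U\rfloor}\big(1+\{t+U\}\big)\quad\text{for all }v,\qquad Y_N(t)=\tilde Y_u(Nt).
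\]
The process $\tilde Y_u$ is a factor of the suspension flow over a Bernoulli shift, so it is stationary and its shift flow is ergodic. Take $u=\delta=\Delta=1$, $b_N=N^{-1/2}$, $\Theta=[-2,2]$ and the rectangular kernel. The entry $x_0$ of $Z_N(\tau_j^N)$ is then $\xi_{N+j+1}(1+U)$.

For $\Phi(x,\vartheta)=\vartheta^2/2-|x_0|\vartheta$ we get $\vartheta^*=3/2$ but $\hat\vartheta_N=1+U$, so consistency fails.

Now let $\Phi(x,\vartheta)=|x_0|\vartheta^2/2-\max(-1,\min(x_0,1))\,\vartheta$. Then $\vartheta^*=0$, the score $S(t)=-\xi_{\lfloor t+1+U\rfloor}$ has $\theta(h)=0$ for $h\geq1$, and $I(u)=1/2$, $V(u)=3/2$. The estimator is the mean of $2m_N+1$ signs divided by $1+U$. Hence $\sqrt{b_N/\delta_N}\,\hat\vartheta_N$ converges in law to $\Gamma/(1+U)$, where $\Gamma\sim\mathcal N(0,1/2)$ is independent of $U$. This limit has variance $1/4$, whereas $I(u)/V(u)^2=2/9$.

The two contrasts satisfy all the remaining hypotheses of \cite[Theorems 3.3 and 3.5]{S2021}, respectively.
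\end{Example}

\section{Proofs}
\label{sec4}

Apart from elementary measure theory, L\'evy's continuity theorem and Slutsky's lemma, we use two facts. The averages of a bounded stationary ergodic sequence converge in $L^2$ to its mean (the mean ergodic theorem). If $X\in L^1$ and $\mathcal G_n\uparrow\mathcal G$, then $E[X|\mathcal G_n]\to E[X|\mathcal G]$ in $L^1$.

\subsection{Proof for Section \ref{sec3-1}}
\label{sec4-1}

\begin{Lemma}\label{lem:replace}
If $\varphi\in\cL$, then $\varphi(\tilde Z(0))\in L^1$ and $\norm{\varphi(Z_N(\tau_j^N))-\varphi(\tilde Z(N\tau_j^N))}_1\leq Cb_N$ for $|j|\leq m_N$.
\end{Lemma}
\begin{proof}
Let $r$ bound all the norms $\norm{Y_N(t)}_q$ and $\norm{\tilde Y_u(t)}_q$. For sequences $X,Y$ whose entries have norm at most $r$, inequality \eqref{eq:classL} holds with the constant $f(r)$, even if $f$ is not monotone. To see this, pass from $X$ to $Y$ through the sequence obtained from $X$ by replacing $X_l$ with the constant $r$. This costs at most an extra $4rf(r)\alpha_l$, which vanishes as $l\to\infty$.

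Comparison with the zero sequence now gives integrability. By \eqref{eq:LS}, the $k$th entries of $Z_N(\tau_j^N)$ and $\tilde Z(N\tau_j^N)$ differ in $L^q$ by at most $C(b_N+(k+1)/N)\leq C(k+1)b_N$. Since $\sum_k(k+1)\alpha_k<\infty$, the bound follows.
\end{proof}

In the next lemma nothing is assumed about the joint law of the weights and the summands.

\begin{Lemma}\label{lem:avg}
Under (O1), let $(W_j)_{j\in\Z}$ be a fixed stationary ergodic sequence. Under (O2), let $W_j=G(X(jh_N))$ for a fixed measurable function $G$ and a fixed stationary $\theta$-weakly dependent process $X$. Assume that $W_0$ is real-valued and integrable. Let $w_j=w_{N,j}$ be complex random variables with
\[
|w_j|\leq c,\qquad w_j=0\ \text{ for }|j|>m_N,\qquad\eps_N\sum_jE|w_{j+1}-w_j|\to0.
\]
Then $\eps_N\sum_jw_j(W_j-E[W_0])\to0$ in $L^1$.
\end{Lemma}
\begin{proof}
We have $\eps_N\sum_j\norm{w_j}_\infty\leq C$. Changing each $W_j$ by at most $\eta$ in $L^1$ therefore changes the weighted sum by at most $2C\eta$ in $L^1$, uniformly in $N$. So we may assume that $W_0$ is bounded and centered and, under (O2), that $G$ is bounded and Lipschitz, since such functions are dense in $L^1$ of the law of $X(0)$. For each fixed $l\in\N$,
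\[
\eps_N\sum_jw_j(W_{j+l}-W_j)=\eps_N\sum_j(w_{j-l}-w_j)W_j\to0\quad\text{in }L^1.
\]
Averaging over $l=1,\ldots,L$ and using stationarity, we obtain
\[
\limsup_{N\to\infty}\Big\lVert\eps_N\sum_jw_jW_j\Big\rVert_1\leq C\limsup_{N\to\infty}\Big\lVert\frac1L\sum_{l=1}^LW_l\Big\rVert_2.
\]
The right-hand side tends to $0$ as $L\to\infty$. Under (O1) this is the mean ergodic theorem. Under (O2) it equals $C\norm{W_0}_2/\sqrt L$, because $|Cov(W_k,W_l)|\leq\norm{G}_\infty Lip(G)\theta(h_N)\to0$ for $k\neq l$.
\end{proof}

Let $\varphi\in\cL$, with $\varphi(\tilde Z(t))$ $\theta$-weakly dependent under (O2). The sequence $(\tilde Z(N\tau_j^N))_j$ has the same law as $(\tilde Z(jh_N))_j$. Hence Lemma \ref{lem:replace}, Lemma \ref{lem:avg} with $w_j=K_j$, and \eqref{eq:kernel} give
\begin{equation}\label{eq:lln}
\eps_N\sum_jK_j\,\varphi(Z_N(\tau_j^N))\to E[\varphi(\tilde Z(0))]\quad\text{in }L^1.
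\end{equation}
Also, for any $\Lambda$ as in \eqref{eq:Lambda}, it follows from \eqref{eq:LS} that
\begin{equation}\label{eq:LambdaN}
E[\Lambda(\tilde Z(0))]\leq C\quad\text{and}\quad E[\Lambda_N]\leq C,\qquad\text{where }\Lambda_N=\eps_N\sum_j|K_j|\,\Lambda(Z_N(\tau_j^N)).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
The functions $M_N$ and $M$ are Lipschitz with constants $\Lambda_N$ and $E[\Lambda(\tilde Z(0))]$. If $\Theta_\eta\subset\Theta$ is a finite $\eta$-net, then \eqref{eq:LambdaN} gives
\[
E\Big[\sup_\Theta|M_N-M|\Big]\leq\sum_{\vartheta\in\Theta_\eta}\norm{M_N(\vartheta)-M(\vartheta)}_1+C\eta.
\]
The sum tends to $0$ by \eqref{eq:lln}, and $\eta$ is arbitrary. Thus $0\leq M(\hat\vartheta_N)-M(\vartheta^*)\leq2\sup_\Theta|M_N-M|\to0$ in probability. By continuity, compactness and (c), the function $M-M(\vartheta^*)$ is bounded away from $0$ outside each neighborhood of $\vartheta^*$. The claim follows.
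\end{proof}

\subsection{Proof for Section \ref{sec3-2}}
\label{sec4-2}

The hypotheses of Theorem \ref{thm:norm} are now in force. The difference quotients of $\Phi(\tilde Z(0),\cdot)$ are dominated by $\Lambda(\tilde Z(0))\in L^1$, and $\vartheta^*$ is an interior minimizer. Hence $E[S(0)]=\nabla M(\vartheta^*)=0$. Fix $a\in\R^d$ and put
\begin{equation}\label{eq:R}
X_j=a'S(jh_N),\qquad\F_j=\sigma(X_k:k\leq j),\qquad R_j=\sum_{k=1}^\infty E[X_{j+k}|\F_j].
\end{equation}
The variable $X_0$ does not depend on $N$, and under (O1) none of these objects does.

\begin{Lemma}\label{lem:R}
The sum $r_N=\sum_{k=1}^\infty E\big[(1+|X_0|)\,|E[X_k|\F_0]|\big]$ is finite. Under (O2), $r_N\to0$.
\end{Lemma}
\begin{proof}
Apply Definition \ref{def:theta} to $S$, with $F$ the sign of $E[X_k|X_0,\ldots,X_{-n}]$ and $G$ a truncation of $x\mapsto a'x$. Letting first the truncation level and then $n$ tend to infinity gives $\norm{E[X_k|\F_0]}_1\leq\norm{a}\theta(kh_N)$.

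Put $l=\lfloor kh_N\rfloor$ and $T=l^{1/\gamma}$, and split the $k$th term of $r_N$ according to whether $|X_0|\leq T$. Since $|xy|\ind_{\{|x|>T\}}\leq x^2\ind_{\{|x|>T\}}+y^2\ind_{\{|y|>T\}}$, this term is at most
\[
(1+T)\norm{a}\theta(l)+E\big[|X_0X_k|\ind_{\{|X_0|>T\}}\big]\leq(1+l^{1/\gamma})\norm{a}\theta(l)+2E\big[X_0^2\ind_{\{|X_0|^\gamma>l\}}\big]=:\rho(l).
\]
As $\sum_{l\geq0}\ind_{\{|X_0|^\gamma>l\}}\leq1+|X_0|^\gamma$, condition (g) shows that $\sum_{l\geq0}\rho(l)<\infty$. Each $l$ arises from at most $1+1/h_N$ values of $k$. Hence $r_N\leq(1+1/h_N)\sum_{l\geq\lfloor h_N\rfloor}\rho(l)$, which proves both claims.
\end{proof}

By the lemma, the series $R_j$ converges in $L^1$, and
\begin{equation}\label{eq:Rprop}
E[X_j+R_j|\F_{j-1}]=R_{j-1},\qquad E\big[(1+|X_j|)|R_j|\big]\leq r_N\leq C.
\end{equation}
Moreover, $\sum_{k\geq1}E[X_0X_k]$ converges absolutely to $E[X_0R_0]$. Since $a$ is arbitrary, the series of symmetric matrices in $I(u)$ converges. Define
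\[
W_j=\begin{cases}\frac12X_j^2+X_jR_j&\text{under (O1)},\\[2pt] \frac12X_j^2&\text{under (O2)},\end{cases}\qquad\text{so that}\qquad v:=E[W_0]=a'I(u)a.
\]
Lemma \ref{lem:avg} applies to $(W_j)$. Under (O1), $W_j$ is a fixed measurable function of $(X_j,X_{j-1},\ldots)$, so the sequence is stationary and ergodic. Under (O2), $W_j$ is a fixed function of $S(jh_N)$.

\begin{Proposition}\label{prop:clt}
We have $\sqrt{\eps_N}\sum_jK_jS(jh_N)\overset{d}{\longrightarrow}\mathcal N(0,2\kappa I(u))$.
\end{Proposition}
\begin{proof}
Put
\[
\lambda_j=\sqrt{\eps_N}K_j,\qquad\zeta_j=\exp\big(i\lambda_jX_j+\lambda_j^2v\big),\qquad\Pi_j=\prod_{k\leq j}\zeta_k.
\]
The product $\Pi_j$ is $\F_j$-measurable and equals $1$ for $j<-m_N$. Since $\sum_j\lambda_j^2\to\kappa$, we have $|\Pi_j|\leq c$. It suffices to show that $E[\Pi_{m_N}]\to1$, because this says that the characteristic function of our sum at $a$ tends to $\exp(-\kappa\,a'I(u)a)$.

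Let
\[
D_j=(\zeta_j-1-i\lambda_jX_j)+i\lambda_j(\zeta_j-1)R_j.
\]
Then $\Pi_{j-1}D_j=\Pi_j-\Pi_{j-1}+i\lambda_j\big(\Pi_jR_j-\Pi_{j-1}(X_j+R_j)\big)$. Under the expectation, \eqref{eq:Rprop} lets us replace $X_j+R_j$ by $R_{j-1}$. Summing over $j$ gives
\begin{equation}\label{eq:telescope}
E[\Pi_{m_N}]-1=\sum_jE[\Pi_{j-1}D_j]+i\sum_j(\lambda_{j+1}-\lambda_j)E[\Pi_jR_j].
\end{equation}
The second sum is $O(\sqrt{\eps_N})$ by \eqref{eq:kernel} and \eqref{eq:Rprop}.

To treat the first sum, write $\zeta=\exp(i\lambda x+\lambda^2v)$ with $x\in\R$. By Taylor's formula, as $\lambda\to0$,
\[
\frac{\zeta-1}{\lambda}\to ix\qquad\text{and}\qquad\frac{\zeta-1-i\lambda x}{\lambda^2}\to v-\frac{x^2}2.
\]
For $0<|\lambda|\leq1$ these quotients are bounded in modulus by $c(1+|x|)$ and $c(1+x^2)$, respectively. Since $\max_j|\lambda_j|\to0$, it follows that
\begin{equation}\label{eq:taylor}
\norm{D_j-\lambda_j^2(v-W_j)}_1\leq\eta_N\lambda_j^2\quad\text{for all }j,\qquad\text{with }\eta_N\to0.
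\end{equation}
Indeed, under (O1) this is dominated convergence, because the law of $(X_j,R_j)$ depends on neither $j$ nor $N$ and $(1+|X_0|)R_0\in L^1$. Under (O2), dominated convergence handles the first term of $D_j$, and the second has $L^1$-norm at most $c\,r_N\lambda_j^2$ for large $N$, where $r_N\to0$.

Inserting \eqref{eq:taylor} into \eqref{eq:telescope}, we obtain
\[
E[\Pi_{m_N}]-1=-E\Big[\eps_N\sum_jw_j(W_j-v)\Big]+o(1),\qquad w_j=K_j^2\,\Pi_{j-1}.
\]
These weights are bounded, vanish for $|j|>m_N$, and satisfy
\[
\sum_jE|w_{j+1}-w_j|\leq c\sum_j|K_{j+1}-K_j|+c\sum_jE|\zeta_j-1|\leq C+C\sum_j|\lambda_j|=O(\eps_N^{-1/2}).
\]
Lemma \ref{lem:avg} therefore gives $E[\Pi_{m_N}]\to1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
By Lemma \ref{lem:replace}, the $L^1$-distance between $\eps_N^{-1/2}\nabla M_N(\vartheta^*)$ and $\sqrt{\eps_N}\sum_jK_jS(N\tau_j^N)$ is $O(\sqrt{m_N}\,b_N)$, which tends to $0$ by (d). Stationarity and Proposition \ref{prop:clt} yield
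\begin{equation}\label{eq:score}
\eps_N^{-1/2}\nabla M_N(\vartheta^*)\overset{d}{\longrightarrow}\mathcal N(0,2\kappa I(u)).
\end{equation}
By (e), $M_N$ is almost surely twice continuously differentiable on $B$. By Theorem \ref{thm:cons}, $\hat\vartheta_N\in B$ with probability tending to one. On this event,
\begin{equation}\label{eq:expansion}
0=\nabla M_N(\hat\vartheta_N)=\nabla M_N(\vartheta^*)+H_N(\hat\vartheta_N-\vartheta^*),\qquad H_N=\int_0^1\nabla^2M_N\big(\vartheta^*+t(\hat\vartheta_N-\vartheta^*)\big)\,dt.
\end{equation}
Each entry of $H_N-\nabla^2M_N(\vartheta^*)$ is bounded by $\Lambda_N\norm{\hat\vartheta_N-\vartheta^*}$, where $\Lambda_N$ is formed from the Lipschitz constant of that entry of the Hessian. This bound tends to $0$ in probability by \eqref{eq:LambdaN} and consistency. By \eqref{eq:lln}, (f) and (h), $\nabla^2M_N(\vartheta^*)\to V(u)$ in $L^1$. Hence $H_N$ converges in probability to the invertible matrix $V(u)$. The theorem follows from \eqref{eq:score}, \eqref{eq:expansion} and Slutsky's lemma.
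\end{proof}

\end{document}
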